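# Submodules of Shen–Larsson modules on a torus, via transvections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short uniform classification of the submodules of Shen–Larsson modules over the Witt, special and Hamiltonian Lie algebras on a torus. On differential forms, a generic homogeneous vector field acts as a scalar multiple of a matrix in GL, SL or Sp that carries one weight to the next. Submodules therefore correspond to subspaces stable under the stabilizer of a vector. The classification stated by Eswara Rao and Pal, including its uniseriality assertion, is false for the fundamental modules $V(\omega_p)$ of $\mathfrak{sp}_{2n}$ with $1<p<n$. We prove uniseriality in all the other cases and determine the full submodule lattice for every parameter.

## 1. Results

### 1.1 Setting

Let $E=\mathbb C^N$ with $N\ge2$. In types W, S, H, let $G$ be $GL(E)$, $SL(E)$, $Sp(E)$ respectively, with Lie algebra $\mathfrak g$. In type H we have $N=2n$ and $\langle r,v\rangle=\sum_{i\le n}(r_{n+i}v_i-r_iv_{n+i})$.

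For $r\in E$ and $\varphi\in E^*$, write $r\otimes\varphi$ for the map $v\mapsto\varphi(v)r$. Let $R$ be the set of rank-one elements of $\mathfrak g$. A nonzero $r\otimes\varphi$ lies in $R$:

- always, in type W;
- exactly when $\varphi(r)=0$, in type S;
- exactly when $\varphi\in\mathbb C\langle r,\cdot\rangle$, in type H.

The Lie algebra $\mathcal W_N$, $\mathcal S_N$ or $\mathcal H_N$ is spanned by the $d_i=t_i\,\partial/\partial t_i$ and the fields $D(\varphi,r)=t^r\sum_i\varphi_id_i$ with $r\in\mathbb Z^N$ and $r\otimes\varphi\in R$.

Fix $\beta\in E$ and put $\Gamma=\beta+\mathbb Z^N$. The *Shen–Larsson module* [Sh, La] of a $\mathfrak g$-module $(V,\rho)$ is $F(V)=\bigoplus_{\xi\in\Gamma}V\otimes t^\xi$, with

$$D(\varphi,r)(v\otimes t^\xi)=\big(\varphi(\xi)+\rho(r\otimes\varphi)\big)v\otimes t^{\xi+r}.$$

The element $d_i$ acts on $V\otimes t^\xi$ by $\xi_i$. In types S and H one may add any fixed constant $\kappa_i$.

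The $d_i$ separate the summands. So the submodules are the sums $\bigoplus M_\xi\otimes t^\xi$ whose subspaces $M_\xi\subseteq V$ satisfy

$$\big(\varphi(\xi)+\rho(r\otimes\varphi)\big)M_\xi\subseteq M_{\xi+r}\qquad(r\otimes\varphi\in R)\tag{1}$$

whenever $\xi,\xi+r\in\Gamma$.

In types W and S, the *fundamental* modules are $V_p=\Lambda^pE$ for $1\le p<N$. In type H they are $V_p=V(\omega_p)=\Lambda^pE\cap\ker\theta$ for $1\le p\le n$, where

$$\theta(v_1\wedge\dots\wedge v_p)=\sum_{i<j}(-1)^{i+j-1}\langle v_i,v_j\rangle\, v_1\wedge\cdots\widehat{v_i}\cdots\widehat{v_j}\cdots\wedge v_p .$$

Call $V$ *exceptional* if it is fundamental, trivial, or (in type W) $\Lambda^NE$. The group $G$ acts on each exceptional module.

Fix $e\in E\setminus0$, and let $P\subset G$ be its stabilizer. For a $P$-stable subspace $U$ of an exceptional module, set $U_{ge}=gU$ for $g\in G$. This defines $U_\xi$ for all $\xi\ne0$. Put

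$$[U]=\bigoplus_{\xi\in\Gamma\setminus0}U_\xi\otimes t^\xi .$$

We name some subspaces of $V_p$. In types W and S, write $E=\mathbb Ce\oplus E'$ and put $A=e\wedge\Lambda^{p-1}E'$.

In type H, choose a symplectic basis $e_1,f_1,\dots,e_n,f_n$ with $\langle e_i,f_i\rangle=1$ and $e_1=e$. Put $f=f_1$, $E'=\{e,f\}^\perp$, $\omega'=\sum_{i\ge2}e_i\wedge f_i$ and $V'_j=\Lambda^jE'\cap\ker\theta$. Define

$$A=e\wedge V'_{p-1},\qquad B=V'_p,\qquad C=\big((n-p+1)\,e\wedge f-\omega'\big)\wedge V'_{p-2}.$$

Here $B=0$ exactly when $p=n$, and $C=0$ exactly when $p=1$.

### 1.2 The classification

**Theorem.** *Let $V$ be an irreducible $\mathfrak g$-module, not assumed to be finite-dimensional or a weight module.*

**(a)** *$V$ is exceptional if and only if $\rho(x)^2=\operatorname{tr}(x)\rho(x)$ for all $x\in R$. If $V$ is not exceptional, then $F(V)$ is irreducible.*

**(b)** *Let $V$ be fundamental, and let $U$ range over its nonzero proper $P$-stable subspaces. If $\beta\notin\mathbb Z^N$, the nonzero proper submodules of $F(V)$ are exactly the $[U]$. If $\beta\in\mathbb Z^N$, they are exactly the $[U]\oplus(Z\otimes t^0)$, where $Z$ is any subspace of $V$.*

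**(c)** *In types W and S, the only such $U$ is $A$. In type H they are $A$, $A+B$, $A+C$ and $A+B+C$.*

**(d)** *Let $V$ be exceptional of dimension one. If $\beta\notin\mathbb Z^N$, then $F(V)$ is irreducible. If $\beta\in\mathbb Z^N$, then $V\otimes t^0$ is a submodule exactly when $\rho=0$, and $[V]$ is a submodule exactly when $\rho=\operatorname{tr}|_{\mathfrak g}$. There are no other nonzero proper submodules.*

**Corollary.**

1. *Let $\beta\notin\mathbb Z^N$. Then $F(V_p)$ is uniserial in types W and S, and in type H for $p\in\{1,n\}$. In these cases its Loewy filtration lists all its submodules. In type H with $1<p<n$ it is not uniserial, and its submodule lattice is*
$$0\ \subset\ [A]\ \subset\ \begin{matrix}[A+B]\\ {[A+C]}\end{matrix}\ \subset\ [A+B+C]\ \subset\ F(V_p).$$
2. *For every $\beta$ and every nontrivial irreducible $V$, all nonzero submodules of $F(V)$, including $F(V)$ itself, are indecomposable.*

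Part 1 is read off from (b) and (c). Part 2 holds because, by the Theorem, $F(V)$ has a least nonzero submodule.

### 1.3 Previous work and what is new

In type W, irreducibility was settled by Eswara Rao [E] for finite-dimensional $V$ (see also Guo–Zhao [GZ]) and by Liu–Zhao [LZ] in general. In type S it was settled by Talboom [T] for finite-dimensional $V$ and by Liu–Guo–Wei [LGW] in general. The latter paper also lists all submodules, even over the subalgebra without the $d_i$, which we do not consider. In type H, the irreducibility criterion is due to Futorny–Tantubay [FT] and, independently, Eswara Rao–Pal [EP].

The paper [EP] also gives the rank-one characterization in (a). It contains the only uniform treatment of submodules, and the only proposed classification in type H on the torus, that I know of. Its proof constructs submodules by direct calculation, extracts "rank-reducing operators" from triple products of vector fields, and then analyses cases in adapted bases.

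**The main classification in [EP] (Theorems 1.2 and 6.7) is false as stated.** It asserts uniseriality for all $p$ when $\beta\notin\mathbb Z^N$, and it misses $[A+C]$ when $1<p<n$. Section 6 gives a counterexample that does not depend on our Theorem. The Theorem and Corollary contain Theorems 1.1, 1.2, 1.3, 6.7 and 9.7 of [EP], with the corrections listed in Section 6. The corrected lattice has the same shape as the one for formal Hamiltonian vector fields, which Bond–Jordan [BJ, Theorem 2.7] derive from Rudakov's work. For Lie pseudoalgebras, see [BDK].

The new contributions are the corrected classification on the torus and its proof, which rests on Lemma 1 and Proposition 2. These treat the three types at once, and they both construct the submodules and show that there are no others. The proof of (b)–(d) never expands a product of vector fields and uses no earlier result on Shen–Larsson modules.

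Some ingredients are borrowed. Section 5 streamlines the coefficient argument of [GZ, LZ, LGW, EP]. Linear families of divergence-free fields like those in Section 2 appear in [LGW]. Infinitesimal forms of the $P$-stability of weight spaces appear in [EP]. The decomposition (4) appears in Tseng–Yau [TY, §2.1].

### 1.4 Standard facts

We use the PBW theorem, finite-dimensional highest weight theory, the existence of fixed vectors for unipotent groups, and the following classical facts (see [Ar, Chapters III–IV], [FH, Lectures 15 and 17] and [TY, §2.1]).

- $R$ spans $\mathfrak g$. The group $G$ is transitive on $E\setminus0$, so $\mathfrak g\xi=E$ for $\xi\neq0$.
- Call $1+x$ *elementary* if $x\in R$ and $\operatorname{tr}x\ne-1$. In types S and H these are the transvections in $G$. Elementary matrices lie in $G$, generate $G$, and are closed under inversion and under conjugation by $G$.
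- The modules $V_p$ are the irreducible modules with fundamental highest weights.
- In type H, each $V_p$ has a nondegenerate invariant bilinear form. The map $\theta$ is injective on $\Lambda^jE$ for $j>n$. If $\omega=\sum_i e_i\wedge f_i$ and $v\in\Lambda^jE\cap\ker\theta$, then $\theta(\omega\wedge v)=(n-j)v$.

## 2. Forgetting the lattice

Let $V$ be any $\mathfrak g$-module and $X\subseteq E$. Call a family of subspaces $(M_\xi)_{\xi\in X}$ *compatible* if (1) holds whenever $\xi,\xi+r\in X$. Submodules of $F(V)$ are the compatible families on $\Gamma$.

We first arrange the operators in (1) into polynomial families. A *step* is a polynomial function on $E\times E$ of the form

$$T(\eta,\xi)=\varphi_{\eta-\xi}(\xi)+\rho\big((\eta-\xi)\otimes\varphi_{\eta-\xi}\big),$$

where $s\mapsto\varphi_s\in E^*$ is chosen as follows. In type W it is constant. In types S and H it is $\varphi_s=\sigma(s,\cdot)$, where $\sigma$ is any alternating form in type S and a multiple of $\langle\cdot,\cdot\rangle$ in type H.

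In each case $s\otimes\varphi_s\in R\cup\{0\}$. Conversely, every $r\otimes\varphi\in R$ has $\varphi=\varphi_r$ for some step. (In type S, take $\sigma(s,v)=\psi(s)\varphi(v)-\varphi(s)\psi(v)$ with $\psi(r)=1$.) Also, $T(\xi,\xi)$ is a scalar, and $T(\eta,\xi)=0$ if $\varphi_{\eta-\xi}=0$. Hence a family on $X$ is compatible exactly when $T(\eta,\xi)M_\xi\subseteq M_\eta$ for all steps $T$ and all $\xi,\eta\in X$.

**Lemma 1.** *Every compatible family on $\Gamma$ extends to a compatible family on $E$.*

*Proof.* For $\zeta\notin\Gamma$, define $M_\zeta=\sum T(\zeta,\xi)M_\xi$, summing over all steps $T$ and all $\xi\in\Gamma$. Then $T(\eta,\xi)M_\xi\subseteq M_\eta$ for all $\xi\in\Gamma$ and $\eta\in E$.

Fix steps $T,T'$, points $\xi\in\Gamma$ and $\eta\in E$, and $v\in M_\xi$. The polynomial map

$$E\to V/M_\eta,\qquad \zeta\mapsto T'(\eta,\zeta)\,T(\zeta,\xi)\,v,$$

vanishes on the Zariski dense set $\Gamma$, so it vanishes everywhere. Thus $T'(\eta,\zeta)M_\zeta\subseteq M_\eta$ for $\zeta\notin\Gamma$ too. ∎

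## 3. Vector fields act as group elements

Let $V\subseteq\Lambda^pE$ be $G$-stable, where $0\le p\le N$. This covers all exceptional modules.

If $x$ has rank one, then $1+x$ acts on $\Lambda^pE$ as $1+\rho(x)$. Indeed, in the expansion of $(v_1+xv_1)\wedge\dots\wedge(v_p+xv_p)$, every term with two factors $xv_i$ vanishes.

Consequently, if $r\otimes\varphi\in R$ and $\varphi(\xi)\varphi(\xi+r)\neq0$, then $g=1+\varphi(\xi)^{-1}\,r\otimes\varphi$ is elementary and

$$g\xi=\xi+r,\qquad \varphi(\xi)+\rho(r\otimes\varphi)=\varphi(\xi)\,g\quad\text{on }V.\tag{2}$$

**Proposition 2.** *A family $(M_\xi)$ on $E\setminus0$ is compatible if and only if $gM_\xi=M_{g\xi}$ for all $g\in G$ and $\xi\neq0$. Equivalently, $M_\xi=U_\xi$ for a $P$-stable subspace $U\subseteq V$.*

*Proof.* Suppose the family is compatible. It suffices to treat an elementary $g=1+r\otimes\varphi$.

*Case 1: $g$ moves $\xi$.* Rescale $r$ and $\varphi$, keeping $g$ fixed, so that $\varphi(\xi)=1$. Then (1) and (2) give $gM_\xi\subseteq M_{g\xi}$. The same argument for $g^{-1}$ at $g\xi$ gives equality.

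*Case 2: $g$ fixes $\xi$*, so that $\varphi(\xi)=0$. Since $R$ spans $\mathfrak g$ and $\mathfrak g\xi=E$, there is $y\in R$ with $\varphi(y\xi)\ne0$. Scale $y$ so that $h=1+y$ is elementary. Then $\varphi(h\xi)\neq0$. So $h$ moves $\xi$, $g$ moves $h\xi$, and $ghg^{-1}$ moves $g\xi=\xi$. Three applications of Case 1 give

$$ghg^{-1}M_\xi=M_{gh\xi}=gM_{h\xi}=ghM_\xi .$$

Cancelling $gh$ gives $gM_\xi=M_\xi$.

Conversely, let $M_\xi=U_\xi$ and fix $r\otimes\varphi\in R$. By (2), the inclusion (1) holds for $\xi$ outside two affine hyperplanes. The map $\xi\mapsto U_\xi$ from $E\setminus0=G/P$ to a Grassmannian is continuous. So (1) holds for all $\xi\ne0,-r$. ∎

Lemma 1 and Proposition 2 describe all submodules of $F(V)$. If $0\notin\Gamma$, they are exactly the $[U]$ with $U$ stable under $P$. If $0\in\Gamma$, they are exactly the $[U]\oplus(Z\otimes t^0)$, with $U$ stable under $P$, that satisfy the instances of (1) starting or ending at $0$. These instances are

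$$\rho(\xi\otimes\varphi)Z\subseteq U_\xi,\qquad\big(\varphi(\xi)-\rho(\xi\otimes\varphi)\big)U_\xi\subseteq Z\qquad(\xi\otimes\varphi\in R).\tag{3}$$

## 4. Proof of (b), (c) and (d)

### The stable subspaces

Let $V=V_p$. Let $G'\subset P$ be $SL(E')$ in types W and S, and $Sp(E')$ in type H. In types W and S, extend $e_1=e$ by a basis $e_2,\dots,e_N$ of $E'$.

*Every nonzero $P$-stable $U$ contains $A$.* The group $P$ contains the standard maximal unipotent subgroup of $G$. That subgroup has a nonzero fixed vector in $U$, so $U$ contains the highest weight vector $e_1\wedge\dots\wedge e_p\in A$. Since $A$ is irreducible under $G'$, we get $A\subseteq U$.

In types W and S, the subspace $A=e\wedge\Lambda^{p-1}E$ is $P$-stable, and $V/A\cong\Lambda^pE'$ is irreducible under $G'$. This proves (c) in these types.

In type H, write an element of $\Lambda^pE$ as $v=e\wedge a+f\wedge a^-+e\wedge f\wedge c+b$ with $a,a^-,b,c\in\Lambda E'$. Then

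$$\theta v=e\wedge\theta a+f\wedge\theta a^-+e\wedge f\wedge\theta c+(c+\theta b).$$

So $\theta v=0$ exactly when $\theta$ kills $a,a^-,c$ and $\theta b=-c$. For $c\in V'_{p-2}$ we have $\theta(\omega'\wedge c)=(n-p+1)c$. The last condition therefore says that $b+\omega'\wedge c/(n-p+1)\in V'_p$. Hence

$$V=A\oplus B\oplus C\oplus A^-,\qquad A^-=f\wedge V'_{p-1}.\tag{4}$$

Give $e$, $E'$, $f$ the degrees $1,0,-1$. Then $A$, $B\oplus C$, $A^-$ are the components of $V$ of degrees $1,0,-1$. Every element of $P$ is the product of an element of $G'$ and an element $u$ acting trivially on $\mathbb Ce$, $e^\perp/\mathbb Ce$ and $E/e^\perp$. The group $G'$ preserves each summand in (4), and $u-1$ strictly raises degree. So the four subspaces in (c) are $P$-stable.

Conversely, let $U$ be nonzero, proper and $P$-stable. Its orthogonal complement for the invariant form is nonzero and $P$-stable, so it contains $A$. Thus $A\subseteq U\subseteq A^\perp$. Applying this to $A+B+C$, which has codimension $\dim A$, shows that $A^\perp=A+B+C$. The $G'$-modules $B\cong V'_p$ and $C\cong V'_{p-2}$ are irreducible or zero, and they are non-isomorphic when both are nonzero. So $U/A$ is $0$, $B$, $C$ or $B\oplus C$. This proves (c).

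### The weight zero

For $0\notin\Gamma$, parts (b) and (d) follow at once from Section 3. For $0\in\Gamma$, it remains to solve (3).

Let $V$ be fundamental and $0\ne U\ne V$. We claim that for $e\otimes\varphi\in R$,

$$\rho(e\otimes\varphi)V\subseteq A\subseteq U,\qquad\big(\varphi(e)-\rho(e\otimes\varphi)\big)U=0.$$

Write $\iota_\varphi$ for contraction with $\varphi$. In types W and S we have $U=A$, and the two operators are $v\mapsto e\wedge\iota_\varphi v$ and $v\mapsto\iota_\varphi(e\wedge v)$. In type H, $\varphi(e)=0$ and $\rho(e\otimes\varphi)$ raises degree by $2$, so it maps $V$ into $A$ and kills $A+B+C$. This proves the claim. Conjugating by $G$, we see that (3) holds for every $Z$.

Now let $V$ be any exceptional module. If $U=0$, then (3) says $\rho(\mathfrak g)Z=0$. This forces $Z=0$ unless $\rho=0$, in which case it is no condition.

If $U=V$, then (3) says $(\rho(x)-\operatorname{tr}x)V\subseteq Z$ for all $x\in\mathfrak g$. The representation $\rho-\operatorname{tr}$ is irreducible. So this forces $Z=V$ unless $\rho=\operatorname{tr}$, in which case it is no condition. This proves (b) and (d). ∎

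## 5. Proof of (a)

For $x\in R$, put $q(x)=x^2-\operatorname{tr}(x)x$ in the enveloping algebra $\mathcal U(\mathfrak g)$.

**The rank-one characterization.** On $\Lambda E$, the element $r\otimes\varphi$ acts as $r\wedge\iota_\varphi$, whose square is $\varphi(r)\,r\wedge\iota_\varphi$. So every $q(x)$ kills every exceptional module.

Conversely, suppose every $q(x)$ kills the irreducible module $V$. Choose a basis of $\mathfrak g$ inside $R$. By the PBW theorem, the image of $\mathcal U(\mathfrak g)$ in $\operatorname{End}V$ is spanned by the ordered monomials with all exponents at most $1$. So $V$ is finite-dimensional. Let $\lambda$ be its highest weight.

In type W the diagonal matrix units act as idempotents. By dominance, $\lambda=(1,\dots,1,0,\dots,0)$, so $V\cong\Lambda^pE$ with $0\le p\le N$.

In types S and H, let $\gamma$ be the highest root. The root vector of $-\gamma$ lies in $R$, so its square kills $V$. By $\mathfrak{sl}_2$-theory, $\lambda(\gamma^\vee)\le1$. For $\mathfrak{sl}_N$ and $\mathfrak{sp}_{2n}$, the coroot $\gamma^\vee$ is the sum of all the simple coroots. So $\lambda$ is zero or fundamental.

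**Irreducibility.** Suppose $F(V)$ has a nonzero proper submodule, and extend it to $E$ by Lemma 1. By (1), the proper subspace $I=\bigcap_{\eta\in E}M_\eta$ of $V$ is $\mathfrak g$-stable. Hence $I=0$.

Let $x=r\otimes\varphi\in R$, and choose a step $T$ with $\varphi_r=\varphi$. For $v\in M_\xi$ and any $\eta\in E$, the polynomial

$$z\mapsto T(\eta,\xi+zr)\,T(\xi+zr,\xi)\,v$$

takes values in $M_\eta$, so its coefficients lie in $M_\eta$. In type W the two factors have top terms $z(\operatorname{tr}x-\rho(x))$ and $z\rho(x)$. In types S and H both have top term $z^2\rho(x)$, and $\operatorname{tr}x=0$. In all types we get $q(x)v\in M_\eta$ for every $\eta$. So $q(x)v\in I=0$.

The span of the $q(x)$ is finite-dimensional and stable under $\operatorname{Ad}G$, hence under $\operatorname{ad}\mathfrak g$. Their common kernel in $V$ is therefore a submodule. It is nonzero, so it equals $V$, and $V$ is exceptional. ∎

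## 6. Composition factors and comparison with [EP]

**Composition factors in type H.** Suppose $\Phi_\xi\in\operatorname{End}\Lambda E$ is polynomial in $\xi$ and satisfies $g\Phi_\xi=\Phi_{g\xi}g$ for all $g\in G$. Then $v\otimes t^\xi\mapsto\Phi_\xi v\otimes t^\xi$ is a module map. Indeed, the required identity holds for generic $\xi$ by (2), and hence for all $\xi$.

This applies to $\varepsilon_\xi=\xi\wedge(\cdot)$, to $\iota_\xi=\iota_{\langle\xi,\cdot\rangle}$, and to their product. At $\xi=e$, the decomposition (4) gives:

| Map | Restricted to | Kernel | Image |
|---|---|---|---|
| $\varepsilon_e$ | $A+B$ | $A$ | $e\wedge V'_p$ |
| $\iota_e$ | $A+B+C$ | $A+B$ | $e\wedge V'_{p-2}$ |
| $\varepsilon_e\iota_e$ | $V_p$ | $A+B+C$ | $e\wedge V'_{p-1}$ |

Write $L_p$ for the irreducible submodule $[A]$ of $F(V_p)$. The table shows that

$$[A+B]/[A]\cong L_{p+1}\quad(p<n),\qquad [A+C]/[A]\cong L_{p-1}\quad(p>1).$$

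It also shows that the head of $F(V_p)$ is isomorphic to its socle $L_p$. For $1<p<n$, the radical modulo the socle is nonzero and semisimple. So the Loewy length is $3$, and not $4$ as stated in [EP].

The modules $W_{min}$, $W_{int}$, $W_{max}$ of [EP] are the image of $\varepsilon\iota$, the kernel of $\iota$ and the kernel of $\varepsilon\iota$ on $F(V_p)$, with the component at $\xi=0$ omitted. They equal $[A]$, $[A+B]$ and $[A+B+C]$. The step that fails in [EP] is Lemma 6.6(2). For $1<p<n$, it asserts that a submodule $M$ with $W_{min}\subsetneq M\subseteq W_{max}$ has $M\cap W_{int}\ne W_{min}$. The submodule $[A+C]$ violates this.

**A direct counterexample to uniseriality.** Take type H with $N=6$, $p=2$ and $\beta\notin\mathbb Z^6$, so that $\dim V_2=14$. Compose the de Rham differential $\varepsilon$ with the $\mathfrak{sp}_6$-equivariant projection $\Lambda^2E\to V_2$. This gives a module map, the operator $\partial_+$ of [TY]:

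$$F(E)\to F(V_2),\qquad v\otimes t^\xi\mapsto\big(\xi\wedge v-\tfrac13\langle\xi,v\rangle\,\omega\big)\otimes t^\xi .$$

Since $\omega$ is not decomposable, its kernel at $\xi$ is $\mathbb C\xi$. So its image $J$ has weight spaces of dimension $5$.

Let $K$ be the kernel of $\iota$ on $F(V_2)$. Since $\iota_\xi V_2\subseteq\xi^\perp$, the weight spaces of $K$ have dimension at least $9$. Hence $K\not\subseteq J$. On the other hand, $\iota_\xi\omega=-\xi$ gives

$$\iota_\xi\big(\xi\wedge v-\tfrac13\langle\xi,v\rangle\omega\big)=-\tfrac23\langle\xi,v\rangle\,\xi ,$$

so $J\not\subseteq K$. Thus $F(V_2)$ is not uniserial.

**Smaller corrections.** The Theorem differs from the cited statements of [EP] in three further places.

- For $\mathfrak{gl}_N$, their Theorem 1.1 must include $\Lambda^NE$, as their Lemma 8.1 does.
- For integral $\beta$, their Theorem 6.7 must allow a summand $Z\otimes t^0$ with $W_{max}$ as well.
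- For integral $\beta$ and $V=\Lambda^NE$ in type W (their Theorem 9.7(1)), the nonzero proper submodule is $[V]$ rather than $V\otimes t^0$.

## References

[Ar] E. Artin, *Geometric Algebra*, Interscience, 1957.

[BDK] B. Bakalov, A. D'Andrea, V. G. Kac, *Irreducible modules over finite simple Lie pseudoalgebras III. Primitive pseudoalgebras of type H*, arXiv:2001.04104.

[BJ] B. Bond, D. Jordan, *The lower central series of the symplectic quotient of a free associative algebra*, arXiv:1111.2316.

[E] S. Eswara Rao, *Irreducible representations of the Lie-algebra of the diffeomorphisms of a d-dimensional torus*, J. Algebra 182 (1996).

[EP] S. Eswara Rao, S. Pal, *Rank-one geometry and mixed complexes in representations of Cartan type Lie algebras on a torus*, arXiv:2504.14517. Statement numbers refer to the version with this title.

[FH] W. Fulton, J. Harris, *Representation Theory: A First Course*, Springer, 1991.

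[FT] V. Futorny, S. Tantubay, *Representations of Hamiltonian Lie algebras*, arXiv:2503.00749.

[GZ] X. Guo, K. Zhao, *Irreducible weight modules over Witt algebras*, Proc. Amer. Math. Soc. 139 (2011).

[La] T. A. Larsson, *Conformal fields: a class of representations of Vect(N)*, Internat. J. Modern Phys. A 7 (1992).

[LGW] X. Liu, X. Guo, Z. Wei, *Irreducible modules over the divergence zero algebras and their q-analogues*, arXiv:1709.02972.

[LZ] G. Liu, K. Zhao, *Irreducible weight modules over Witt algebras with infinite dimensional weight spaces*, arXiv:1407.3470.

[Sh] G. Shen, *Graded modules of graded Lie algebras of Cartan type I. Mixed products of modules*, Sci. Sinica Ser. A 29 (1986).

[T] J. Talboom, *Irreducible modules for the Lie algebra of divergence zero vector fields on a torus*, arXiv:1411.4087.

[TY] L.-S. Tseng, S.-T. Yau, *Cohomology and Hodge theory on symplectic manifolds: II*, arXiv:1011.1250.
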